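# V-fold penalization is optimal whenever any model selection procedure is

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known proofs that Mallows' $C_p$ or cross-validation is asymptotically optimal restrict the size or the structure of the collection of models. We remove these restrictions for Gaussian least squares with an unknown noise covariance. Take any finite collection of linear models. Suppose that some procedure, which may know the covariance, satisfies an oracle inequality with leading constant close to one, for the loss and for the risk of the selected model, under all well-conditioned covariances. We prove that slightly overpenalized $V$-fold penalization then satisfies one too, with the same remainder up to a constant factor. Neither this factor nor the number of folds depends on the collection. We also give a necessary and sufficient condition for optimal selection to be possible. An exponentially large collection exhibits a sharp threshold, and shows that overpenalization and a large $V$ are both needed.

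## 1. Introduction

Most criteria designed for prediction follow one principle: estimate the risk of each model with little or no bias, and keep the minimizer. This describes AIC (Akaike, 1973), $C_p$ and $C_L$ (Mallows, 1973) and cross-validation (Stone, 1974). It also describes the $V$-fold penalties of Arlot (2008), which extend the corrected cross-validation of Burman (1989). They need no information on the noise, and they let the user choose an overpenalization factor.

The theory behind this principle consists of sufficient conditions on the collection of models. Shibata (1981), Li (1987) and Andrews (1991) assume that a sum over all models tends to zero. Arlot (2008) proves that $V$-fold penalization is optimal among polynomially many histograms. Navarro and Saumard (2017) treat localized bases, and Arlot and Lerasle (2016) treat density estimation. Kneip (1994) replaces counting by an order structure. For richer collections, Birgé and Massart (2007) attach a weight to each model and show that $C_p$ can overfit badly. Their larger penalties restore an oracle inequality, at the price of a larger constant.

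These results leave a basic question open. When the principle fails, is the criterion at fault, or is the problem too hard for everyone? Counting models cannot decide, since optimal selection is possible in some exponentially large collections.

We answer this question in a Gaussian framework. In Sect. 2, we characterize the collections for which optimal selection is possible (Thm. 1). In Sect. 3, we prove that $V$-fold penalization is optimal for all of them, provided that it overpenalizes slightly (Thm. 2). To our knowledge, no earlier result compares a standard criterion with all selection procedures, collection by collection, with leading constant one. Sect. 4 gives an example with a sharp threshold, and Sect. 5 discusses the scope of the results. Probabilistic tools are in App. A and proofs in App. B.

The proof uses the competing procedure as a compression device. A model that overfits carries information about the noise. We plant a signal that imitates the noise given this model. Because the criterion is unbiased, the spurious gain becomes a real one, which an optimal procedure must find. But that procedure sees the planted signal through a channel of smaller capacity. Its output therefore overfits just as much while carrying less information. Hence the overfitting can be achieved with almost no information, so it is negligible. The main obstacle is that a signal can only increase variances, whereas conditioning can also decrease them.

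Several ingredients come from elsewhere. Russo and Zou (2016) bound selection bias by mutual information, and Asadi, Abbe and Verdú (2018) combine this with chaining. Liu (2025), Pathak and Zhivotovskiy (2026) and Zadik (2026) relate Gaussian suprema to rate-distortion functions and estimation errors. Their comparisons with optimal estimation lose constant factors, which we cannot afford here. One of our extremal choices resembles the extraction of a spread family by Alweiss, Lovett, Wu and Zhang (2021).

## 2. When is optimal selection possible?

### 2.1. General framework

We observe independent vectors $Z_1,\dots,Z_n\in\mathbb R^p$ with law $\mathcal N(s,n\Sigma)$. For instance, each $Z_i$ is a replicate of a fixed-design regression experiment with heteroscedastic or correlated noise. The sample mean is $Y=s+\zeta$, with $\zeta\sim\mathcal N(0,\Sigma)$. The operator norm $\|\Sigma\|$ plays the role of $\sigma^2/n$.

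Let $(S_m)_{m\in\mathcal M}$ be any finite collection of linear subspaces, with orthogonal projections $\Pi_m$, and put $\Pi_m^\perp=\mathrm{Id}-\Pi_m$. The least-squares estimator in $S_m$ is $\widehat s_m=\Pi_mY$. Its loss and its risk are
$$L_m=|\Pi_m^\perp s|^2+|\Pi_m\zeta|^2,\qquad R_m=|\Pi_m^\perp s|^2+v_m,\qquad\text{where } v_m=\operatorname{tr}(\Pi_m\Sigma).$$
Put $R^\star=\min_mR_m$. We write $R_m(s,\Sigma)$ and $R^\star(s,\Sigma)$ when the parameters vary. Our only assumption bounds the ratio between noise levels:

**(An$_\kappa$)** $\quad\Sigma\ne0$ and $\Sigma\succeq\kappa^{-1}\|\Sigma\|\,\mathrm{Id}$.

A procedure $\widetilde m$ is *$(\varepsilon,\kappa,T)$-optimal* if, for every $s$ and every $\Sigma$ satisfying (An$_\kappa$),
$$\max\{\mathbb E L_{\widetilde m},\ \mathbb E R_{\widetilde m}\}\le(1+\varepsilon)\,\mathbb E\Big[\min_mL_m\Big]+T\|\Sigma\|.\tag{1}$$
The bound on $\mathbb EL_{\widetilde m}$ is the usual oracle inequality. The bound on $\mathbb ER_{\widetilde m}$ asks that it still hold when the selected model is refitted on a fresh sample. Under Li's conditions, $L_m/R_m\to1$ uniformly in $m$, so the classical theory does not separate the two.

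Let $T^\star(\varepsilon,\kappa)$ be the infimum of the $T\ge 0$ for which an $(\varepsilon,\kappa,T)$-optimal procedure exists. Here procedures may be randomized, may be tailored to $\mathcal M$, and *may know $\Sigma$*.

### 2.2. A necessary and sufficient condition

For $a\in(0,1)$, define
$$\widehat R^{(a)}_m=|\Pi_m^\perp(s+\sqrt a\,\zeta)|^2+(1+a)v_m-a|\zeta|^2.$$
This is Mallows' unbiased estimate of $R_m$, computed from slightly less noisy data. Let $\Delta(a,\eta,\kappa)$ be the smallest $\Delta\ge0$ such that, for every $s$ and every $\Sigma$ satisfying (An$_\kappa$),
$$\min\Big\{\mathbb E\big[\min_m\widehat R^{(a)}_m\big],\ \mathbb E\big[\min_mL_m\big]\Big\}\ge(1-\eta)R^\star-\Delta\|\Sigma\|.\tag{2}$$

**Theorem 1.** *In the following statements, the constants depend neither on $n$, nor on $p$, nor on the collection.*

*(i) For all $a,\eta\in(0,1)$ and $\kappa\ge1$, there exist $\varepsilon>0$, $\kappa'$ and $K$ such that*
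$$\Delta(a,\eta,\kappa)\le K\big(1+T^\star(\varepsilon,\kappa')\big).$$

*(ii) For every $\delta\in(0,1]$, there exist $a,\eta\in(0,1)$ and $K$ such that, for every $\kappa$, a minimizer of $|\Pi_m^\perp Y|^2+2(1+\delta)v_m$ is $(3\delta,\kappa,K\Delta(a,\eta,\kappa))$-optimal.*

Two comments are in order.

- Optimal selection is possible exactly when the two minima in (2) are not optimistic. This condition involves no procedure and no count of models. The difficult direction is (i).
- One always has $\Delta\le7\eta^{-1}\ln\operatorname{Card}(\mathcal M)$ (see App. B.1). This recovers the usual logarithmic remainder for polynomial collections. In Sect. 4, $\Delta$ is exponentially smaller than this bound.

## 3. V-fold penalties

### 3.1. Definition

Let $V\ge2$ divide $n$, and split the sample into $V$ blocks of equal size. Write $P_n$ for the empirical measure. Write $P_n^{(-j)}$ and $\widehat s_m^{(-j)}$ for the empirical measure and the estimator computed without block $j$. With the contrast $\gamma(t,x)=|x-t|^2$, the procedure of Arlot (2008) selects
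$$\widehat m\in\arg\min_m\big\{P_n\gamma(\widehat s_m)+\operatorname{pen}_{\rm VF}(m)\big\},\qquad\operatorname{pen}_{\rm VF}(m)=\frac CV\sum_{j=1}^V\big(P_n-P_n^{(-j)}\big)\gamma\big(\widehat s_m^{(-j)}\big).$$

Let $Y^{(j)}$ be the mean of block $j$. Expanding the squares gives
$$\operatorname{pen}_{\rm VF}(m)=\frac{2C}{V-1}\,\widehat v_m,\qquad\widehat v_m=\frac{\sum_{j}|\Pi_m(Y^{(j)}-Y)|^2}{V(V-1)}=\frac1{V-1}\sum_{l=1}^{V-1}|\Pi_m\zeta_l|^2.\tag{3}$$
The last form follows from an orthogonal change of variables, and $\zeta,\zeta_1,\dots,\zeta_{V-1}$ are i.i.d. Thus $C=V-1$ is the unbiased choice.

### 3.2. Oracle inequality and asymptotic optimality

**Theorem 2.** *For every $\delta\in(0,1]$ and $\kappa\ge1$, there exist $\varepsilon>0$, $\kappa'$, $V_0$ and $K$, depending only on $(\delta,\kappa)$, with the following property. Let $V\ge V_0$ and $C=(1+\delta)(V-1)$. For every finite collection of linear models, every $s$ and every $\Sigma$ satisfying (An$_\kappa$),*
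$$\max\{\mathbb EL_{\widehat m},\ \mathbb ER_{\widehat m}\}\le(1+3\delta)\,\mathbb E\Big[\min_mL_m\Big]+K\big(1+T^\star(\varepsilon,\kappa')\big)\|\Sigma\|.$$

We comment on the statement.

1. Nothing is assumed about the number of models, their dimensions, their bases or their approximation errors.
2. The remainder is the best one achievable by any procedure that knows $\Sigma$, up to a constant factor and a change in the accuracy parameters. $V$-fold penalization uses neither $\Sigma$ nor $T^\star$.
3. Consider collections $\mathcal M_n$ and numbers $t_n\to\infty$. Suppose that optimal selection is possible at scale $t_n$, meaning that $T_n^\star(\varepsilon,\kappa)=o(t_n)$ for all $\varepsilon,\kappa$. Take any $V_n\to\infty$, and let $\delta_n\to0$ slowly enough. Then, for every $\kappa$,
$$\frac{\mathbb EL_{\widehat m}}{\mathbb E[\min_mL_m]}\longrightarrow1,$$
uniformly over the $(s,\Sigma)$ satisfying (An$_\kappa$) and $R^\star\ge t_n\|\Sigma\|$.

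## 4. An exponentially large collection

Let $D\to\infty$ and $p=D^3$. The collection consists of $\{0\}$ and of $M$ independent, uniformly distributed subspaces of dimension $D$, where $D^{-1}\ln M\to h\in(0,\infty)$. Put
$$h^\star=\frac{1-\ln2}2\approx0.153.$$
We say that a procedure *fails* if its expected loss at $s=0$, $\Sigma=\mathrm{Id}$ is at least a constant times $D$. The oracle loss there is zero.

**Proposition 3.** *Each of the following holds with probability tending to one over the draw of the collection.*

*(a) If $h\le h^\star$, then for any fixed $\varepsilon,\kappa$ we have $T^\star(\varepsilon,\kappa)=O(\ln D)$.*

*(b) If $h>h^\star$, then for some $\varepsilon,\kappa$, $T^\star(\varepsilon,\kappa)$ is at least a constant times $D$.*

*(c) If $M=\lceil\exp(h^\star D+D^{2/3})\rceil$, then $V$-fold penalization with $C=V-1$ fails for every $V$.*

*(d) For each fixed $V$, there exist $h<h^\star$ and $\delta>0$ such that $V$-fold penalization fails whenever $0\le C\le(1+\delta)(V-1)$.*

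In case (a), Thm. 2 gives a remainder of order $\ln D$. A bound by cardinality gives order $D$, which is the order of the variance terms $v_m$. In cases (c) and (d), optimal selection is possible by (a), so these failures are due to the criterion.

## 5. Discussion

### 5.1. Overpenalization and the choice of V

Arlot (2008) observed in simulations that overpenalizing helps. For polynomial collections, the gain vanishes at first order, and any fixed $V$ is asymptotically optimal. Prop. 3 shows that both conclusions change for general collections. The unbiased penalty can fail on a problem that any small fixed overpenalization solves, and the number of folds must grow as $\delta\to0$. Thm. 2 shows that no further correction is ever needed to reach leading constant one. In particular, a penalty whose shape reflects the richness of the collection cannot succeed where this one does not.

### 5.2. Scope of the results

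The constants come from several nested choices and are too large to guide practice. The noise is Gaussian and the design is fixed, so Thm. 2 does not formally contain the random-design theorem of Arlot (2008).

The competing procedure must select one of the $\widehat s_m$. It must also work for all well-conditioned covariances, because the proof runs it at covariances other than $\Sigma$. Finally, we use both bounds in (1). We have not proved that the bound on $\mathbb EL_{\widetilde m}$ alone is a sufficient hypothesis.

## Appendix A. Probabilistic tools

### A.1. Gaussian states and information

We write $I(\cdot\,;\cdot)$ for mutual information. A *state* is a pair $\theta=(\mu,\Gamma)$, with $\mu\in\mathbb R^p$ and $\Gamma\succ-\mathrm{Id}$ symmetric. Put $\mathcal N_\theta=\mathcal N(\mu,\mathrm{Id}+\Gamma)$ and
$$\mathcal K(\theta)=\operatorname{KL}\big(\mathcal N_\theta\,\|\,\mathcal N(0,\mathrm{Id})\big)=\tfrac12|\mu|^2+\operatorname{tr}\psi(\Gamma),\qquad\psi(x)=\tfrac12\big(x-\ln(1+x)\big).$$
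The function $\psi$ is convex and vanishes at $0$. It satisfies $\psi(x)\ge\min(x^2,|x|)/7$, and $\psi(-x)\ge\max(\psi(x),x^2/4)$ for $0\le x<1$.

Random states are averaged by averaging $\mu$ and $\mu\mu^\top+\Gamma$. Equivalently,
$$\mathbb E[\theta\mid y]=\big(\mathbb E[\mu\mid y],\ \mathbb E[\Gamma\mid y]+\operatorname{Cov}(\mu\mid y)\big).$$

Besides the chain rule and data processing, we use five standard facts.

- **(F1)** For any kernel $Q_w$, we have $I(x;y\mid w)\le\mathbb E\operatorname{KL}(\operatorname{law}(x\mid y,w)\,\|\,Q_w)$.
- **(F2)** A law with mean $\mu$ and covariance $\mathrm{Id}+\Gamma$ has divergence at least $\mathcal K(\mu,\Gamma)$ from $\mathcal N(0,\mathrm{Id})$.
- **(F3)** If $w$ is a function of $y$, then
$$\mathbb E\operatorname{KL}\big(\mathcal N_{\mathbb E[\theta\mid y]}\,\|\,\mathcal N_{\mathbb E[\theta\mid w]}\big)=\mathbb E\mathcal K(\mathbb E[\theta\mid y])-\mathbb E\mathcal K(\mathbb E[\theta\mid w]).$$
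This holds because Gaussian log-densities are quadratic. In particular, averaging decreases $\mathbb E\mathcal K$.
- **(F4)** For $q\ge0$, the convexity of $\psi$ gives
$$\operatorname{KL}\big(\mathcal N(\mu,(1+q)\mathrm{Id}+\Gamma)\,\|\,\mathcal N(0,(1+q)\mathrm{Id})\big)\le\mathcal K(\mu,\Gamma)/(1+q).$$
- **(F5)** If $\xi$ is standard Gaussian, there is a standard Gaussian $\xi'$ independent of $z$ with $\mathbb E|\xi-\xi'|^2\le2I(z;\xi)$. This is the transportation inequality of Talagrand (1996), applied conditionally on $z$.

### A.2. Removing large conditional variances

**Lemma 4.** *For $\beta,\beta'>0$, there is $K_1\ge1$, depending only on $\beta/\beta'$, with the following property. Let $u$ be a square-integrable vector, and let $y,\xi$ be random variables. Let $(\lambda_i)$ be the eigenvalues of $\operatorname{Cov}(u\mid y)$ that exceed $K_1$. There is a function $o$ of $(y,u)$ and of independent noise such that replacing $y$ by $(y,o)$ decreases*
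$$\beta I(y;\xi)-\beta'\,\mathbb E\big|\mathbb E[u\mid y]\big|^2$$
*by at least $(\beta'/4)\,\mathbb E\sum_i\lambda_i$.*

*Proof.* Let $o$ be the projection of $u$ on the corresponding eigenspace, plus standard Gaussian noise. The information increases by at most $I(o;u\mid y)\le\frac12\mathbb E\sum_i\ln(1+\lambda_i)$. By comparison with the best linear predictor, $\mathbb E|\mathbb E[u\mid y]|^2$ increases by at least $\mathbb E\sum_i\lambda_i^2/(1+\lambda_i)\ge\frac12\mathbb E\sum_i\lambda_i$. Choose $K_1$ so that $\beta\ln(1+\lambda)\le\beta'\lambda/2$ for $\lambda>K_1$. ∎

## Appendix B. Proofs

### B.1. Notations

By homogeneity, we assume $\kappa^{-1}\mathrm{Id}\preceq\Sigma\preceq\mathrm{Id}$. Write $\zeta=\Sigma^{1/2}\xi$ and $B_m=\Sigma^{1/2}\Pi_m\Sigma^{1/2}$. Then $0\preceq B_m\preceq\mathrm{Id}$ and $\|B_m\|_{\rm HS}^2\le\operatorname{tr}B_m=v_m$. A *random model* is any $\mathcal M$-valued random variable.

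Put $T=1+T^\star(\varepsilon,\kappa')$, with $\varepsilon\le1$. For each $\Sigma'$ satisfying (An$_{\kappa'}$), some procedure satisfies (1) at $\Sigma'$ for all signals. By sufficiency, we may take it to be a randomized function of the sample mean. We call it *the competitor*. In particular, for every signal $s'$,
$$\max\{\mathbb EL_{\widetilde m},\mathbb ER_{\widetilde m}\}\le(1+\varepsilon)R^\star(s',\Sigma')+T\|\Sigma'\|,\tag{4}$$
$$R^\star(s',\Sigma')\le(1+\varepsilon)\,\mathbb E\big[\min_mL_m\big]+T\|\Sigma'\|.\tag{5}$$

In each statement below, $\varepsilon$ is taken small enough and $\kappa'$ large enough. These choices and the constants $K$ depend only on $\kappa$ and on the numerical parameters of the statement. The letter $c$ denotes absolute constants. Both $K$ and $c$ may change from line to line.

A *label* is a random variable $z$ with $I(z;\xi)<\infty$. Given $a\in(0,1)$, its state is
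$$\theta(z)=(\mu(z),\Gamma(z))=\big(\sqrt a\,\mathbb E[\xi\mid z],\ a(\operatorname{Cov}(\xi\mid z)-\mathrm{Id})\big).$$
By (F2) and the inequality $\psi(ax)\le a\psi(x)$,
$$\mathbb E\mathcal K(\theta(z))\le a\,I(z;\xi),\qquad\mathbb E\big|\mathbb E[\xi\mid z]\big|^2\le2I(z;\xi).\tag{6}$$
A label $y$ is *derived from* $z$ if it is independent of $\xi$ given $z$. In that case $\theta(y)=\mathbb E[\theta(z)\mid y]$.

For a state $\theta$, define
$$R_m[\theta]=R_m+2\langle\Pi_m^\perp s,\Sigma^{1/2}\mu\rangle-\langle B_m,\mu\mu^\top+\Gamma\rangle.$$
This map commutes with averaging of states, and $\mathbb E[\widehat R^{(a)}_m\mid z]=R_m[\theta(z)]$. Put
$$J(z)=\mathbb E\Big[\min_mR_m[\theta(z)]\Big]\le R^\star.$$
Adding components to a label cannot increase $J$.

For $u\in(0,1]$ we have $|x|\le u+7\psi(x)/u$. Together with the Cauchy–Schwarz inequality, this gives
$$\big|R_m[\theta]-R_m\big|\le uR_m+7\mathcal K(\theta)/u.\tag{7}$$
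The same bound holds for $|\mathbb E[L_m\mid z]-R_m|$, using the state of $z$ at $a=1$. Taking for $z$ the minimizers in (2) gives $\Delta\le7\eta^{-1}\ln\operatorname{Card}(\mathcal M)$.

### B.2. Proof of Thm. 1(i)

The bound on $\mathbb E[\min_mL_m]$ follows from (5). For the other bound we use two results, proved in App. B.4 and B.5.

**Proposition 5.** *Let $a\in(0,1)$, $\eta>0$, $K_1\ge1$ and $\rho=a^{1/4}$. Let $z$ be a label with $\mathbb E\operatorname{tr}(\Gamma(z)-K_1\mathrm{Id})_+\le1$. Put $\mathcal I=I(z;\xi)$ and $\Lambda=R^\star+\mathcal I$. Then there is a label $y$ such that*
$$I(y;\xi)\le\rho\,\mathcal I+\eta\Lambda+KT,\qquad J(y)\le J(z)+\eta\Lambda+KT.$$

**Lemma 6.** *Let $a\in(0,1)$ and $\eta>0$. Let $m$ be a random model, and put $\Lambda_0=\mathbb E[L_m+2v_m]+T$. There is a label $z$ such that*
$$I(z;\xi)\le K_0\Lambda_0,\qquad J(z)\le\mathbb E\widehat R_m^{(a)}+\eta\Lambda_0+2T,$$
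*where $K_0$ depends only on $(\eta,\kappa)$.*

**An optimal label carries little information.** Fix $\beta\in(0,1]$ and put $\beta'=\beta(1-\rho)/4$. Over all labels, consider
$$\mathcal F(z)=J(z)+\beta I(z;\xi)-\beta'\,\mathbb E\big|\mathbb E[\xi\mid z]\big|^2.$$
By (6), $\mathcal F(z)\ge J(z)\ge\mathbb E[\min_m\widehat R^{(a)}_m]>-\infty$. Let $z$ minimize $\mathcal F$ up to $\beta'/4$.

Lemma 4 with $u=\xi$ shows that $z$ satisfies the assumption of Prop. 5, with $K_1$ depending only on $a$. Let $y$ be the label given by Prop. 5 with accuracy $\eta'$. From $\mathcal F(z)\le\mathcal F(y)+1$ and (6), we get
$$\tfrac12\beta(1-\rho)\,\mathcal I\le2\eta'(R^\star+\mathcal I)+KT.$$
For $\eta'$ small enough, this yields $\mathcal I\le\eta^2R^\star/28+KT$. Then (7) with $u=\eta/2$ gives $J(z)\ge(1-\eta)R^\star-KT$. By the choice of $z$, *every* label $z_0$ therefore satisfies
$$J(z_0)+\beta I(z_0;\xi)\ge(1-\eta)R^\star-KT.$$

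Apply this to the label of Lemma 6, with $\beta=\min(1,\eta/K_0)$. For every random model $m$, we obtain
$$\mathbb E\widehat R_m^{(a)}\ge(1-\eta)R^\star-2\eta\,\mathbb E[L_m+2v_m]-KT.\tag{8}$$

**Removing the middle term.** We have
$$\widehat R^{(a)}_m=\min_{t\in S_m}\big\{|t-s|^2-2\sqrt a\,\langle\zeta,t-s\rangle\big\}+(1+a)v_m.\tag{9}$$
The minimum is attained at $t=\Pi_m(s+\sqrt a\zeta)$, which satisfies $aL_m\le|t-s|^2\le L_m$.

Take $\lambda>1$ with $a'=\lambda^2a<1$. Using this same $t$ in (9) at level $a'$ gives
$$\lambda\widehat R_m^{(a)}-\widehat R_m^{(a')}\ge(\lambda-1)\big(aL_m+(1-\lambda a)v_m\big).$$
Now apply (8) at level $a'$ to the minimizer of $\widehat R^{(a)}_m$. For $\eta$ small enough, the right-hand side above absorbs the middle term of (8). Hence
$$\lambda\,\mathbb E\big[\min_m\widehat R^{(a)}_m\big]\ge(1-\eta)R^\star-KT.$$
Since $\lambda$ can be taken arbitrarily close to one, (i) follows. ∎

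### B.3. Proofs of Thm. 1(ii) and Thm. 2

The following lemma is proved in App. B.5.

**Lemma 7.** *For every $\eta\in(0,1)$ there is $V_0$ such that, if $V\ge V_0$, every random model $m$ satisfies $\mathbb E\widehat v_m\ge(1-\eta)\mathbb Ev_m-KT$.*

Put
$$\omega=1+2\delta,\quad u=\delta^2/100,\quad x=\delta u,\quad a=(1+x)^2/\omega<1,\quad\eta=x^2/8.$$
For Thm. 1(ii), let $\widehat v_m=v_m$ and $E=\Delta(a,\eta,\kappa)$. For Thm. 2, let $E=KT$ bound both $\Delta(a,\eta,\kappa)$ and the remainder in Lemma 7. This is possible by Thm. 1(i).

Let $W_m=\langle\zeta,\Pi_mY-s\rangle-v_m$. By (3), in both cases $\widehat m$ minimizes
$$L_m-2W_m-2v_m+2(1+\delta)\widehat v_m.$$
Denote by $\mathsf L,\mathsf R,\mathsf W,\mathsf v$ the expectations of $L_{\widehat m},R_{\widehat m},W_{\widehat m},v_{\widehat m}$. Put
$$g=\min_m\{|\Pi_m^\perp s|^2+\omega v_m\}=\omega R^\star(s/\sqrt\omega,\Sigma).$$
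Comparing $\widehat m$ with the model that attains $g$ gives
$$\mathsf L-2\mathsf W+(2\delta-4\eta)\mathsf v\le g+4E.\tag{10}$$

Next apply (2) at the signal $s/\sqrt\omega$, and multiply by $\omega$. Bound both minima by their values at $\widehat m$, using $t=\Pi_{\widehat m}Y/\sqrt\omega$ in (9). This gives
$$\mathsf L-2(1+x)\mathsf W+(2\delta+x^2)\mathsf v\ge(1-\eta)g-3E,\tag{11}$$
$$\mathsf L+2\delta\mathsf v+2\delta(\mathsf L-\mathsf R)\ge(1-\eta)g-3E.\tag{12}$$

Multiply (10) by $1+x$, subtract (11), and divide by $x$. We get
$$\mathsf L+2(\delta-x)\mathsf v\le(1+x)g+KE,$$
and hence
$$\mathsf L+2\delta\mathsf v\le(1+4u)g+KE.$$
With (12), this implies $\mathsf R-\mathsf L\le3ug/\delta+KE$. Therefore $\max(\mathsf L,\mathsf R)\le(1+0.07\delta)g+KE$.

Finally, (2) gives
$$g\le\omega R^\star\le\frac{\omega}{1-\eta}\Big(\mathbb E\big[\min_mL_m\big]+E\Big).$$
Since $(1+0.07\delta)\,\omega/(1-\eta)\le1+3\delta$, both results follow. ∎

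### B.4. Proof of Prop. 5

We shall plant a random Gaussian signal. The next lemma, proved in App. B.5, says that no choice of model gains much from its fluctuations.

**Lemma 8.** *Let $\eta>0$ and $K_2\ge1$. Let $\kappa^{-1}\mathrm{Id}\preceq\Sigma'\preceq K_2\mathrm{Id}$, $s'\in\mathbb R^p$ and $g\sim\mathcal N(0,G)$. For fixed $m$, put $\overline R_m=\mathbb ER_m(s'+g,\Sigma')$. Then every random model $m$ satisfies*
$$\mathbb E\overline R_m\le(1+\eta)\,\mathbb ER_m(s'+g,\Sigma')+\eta\operatorname{tr}G+K\big(T+\operatorname{tr}(G-K_2\mathrm{Id})_+\big).$$

The proof of Prop. 5 uses parameters chosen in this order: first $\tau,\beta\in(0,1)$ small, then $q\ge2$ large and $\beta'\in(0,1)$ small, and last $\eta'$ small.

**Step 1: truncation.** Write $\theta=(\mu,\Gamma)=\theta(z)$. Define $P=\Gamma\mathbf 1_{\Gamma\ge\tau}$ and $N=-\Gamma\mathbf 1_{\Gamma\le-\tau}$ by spectral calculus, and put $\theta^+=(\mu,P+N)$. Then $0\preceq N\preceq a\,\mathrm{Id}$ and $\|\Gamma-P+N\|\le\tau$. The properties of $\psi$ give
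$$\operatorname{tr}(P+N)\le7\mathcal K(\theta)/\tau,\qquad\|N\|_{\rm HS}^2\le4\mathcal K(\theta),\qquad\mathcal K(\theta^+)\le\mathcal K(\theta).\tag{13}$$

**Step 2: side information.** Define $\alpha>0$ by $a(1+4\alpha)=\rho^2$. Among labels derived from $z$, let $w$ maximize, up to $1$,
$$\mathbb E\mathcal K\big(\mathbb E[\theta^+\mid w]\big)+\alpha\,\mathbb E\big\|\mathbb E[N\mid w]\big\|_{\rm HS}^2-\rho I(w;\xi).$$
By (6) and (13), the first two terms sum to at most $\rho^2\mathcal I$. A constant label gives a nonnegative value. Hence
$$I(w;\xi)\le\rho\,\mathcal I+1/\rho.\tag{14}$$

Call a label $y$ *admissible* if it is derived from $z$ and has $w$ as a component. Put $\mathcal I_y=I(y;\xi\mid w)$. By near-maximality and (F3), every admissible $y$ satisfies
$$\mathbb E\operatorname{KL}\big(\mathcal N_{\mathbb E[\theta^+\mid y]}\,\|\,\mathcal N_{\mathbb E[\theta^+\mid w]}\big)+\alpha\,\mathbb E\big\|\mathbb E[N\mid y]-\mathbb E[N\mid w]\big\|_{\rm HS}^2\le\rho\,\mathcal I_y+1.\tag{15}$$

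Let $U=U(w)$ be the span of the eigenvectors of $\mathbb E[N\mid w]$ with eigenvalue at least $\tau$. By (13), $\mathbb E\dim U\le7\mathcal I/\tau^2$. Put
$$N_\perp=\Pi_U^\perp N\Pi_U^\perp,\qquad\widetilde\Gamma=P-N+2N_\perp,\qquad\widetilde\theta=(\mu,\widetilde\Gamma).$$
The laws $\mathcal N_{\widetilde\theta}$ and $\mathcal N_{\theta^+}$ have the same marginal on $U^\perp$. Moreover $N\preceq2\Pi_U+2N_\perp$, so $\widetilde\Gamma+q\Pi_U\succeq0$. This positivity is what allows us to plant $\widetilde\theta$.

**Step 3: choice of $y$.** For admissible $y$, put $(\mu_y,\Gamma_y)=\mathbb E[\widetilde\theta\mid y]$ and $\widetilde J(y)=\mathbb E[\min_mR_m[\mu_y,\Gamma_y]]$. Let $y$ minimize, up to $\beta'/4$,
$$\widetilde J(y)+\beta\,\mathcal I_y-\beta'\,\mathbb E|\mu_y|^2.\tag{16}$$

We have $R_m[\widetilde\theta]\le R_m[\theta]+\tau v_m$, and in particular $\widetilde J(y)\le2R^\star$. By (7) with $u=1/2$, the minimizer $m$ of $R_m[\theta]$ satisfies $\mathbb ER_m\le c\Lambda$. Comparing $y$ with the admissible label $(z,w)$ in (16) therefore gives
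$$\widetilde J(y)\le J(z)+c(\tau+\beta)\Lambda+1.\tag{17}$$

By Lemma 4 with $u=\mu$, the eigenvalues of $\operatorname{Cov}(\mu\mid y)$ above some constant have expected sum at most $1$. Combine this with the assumption on $z$. The positive semidefinite matrix $G_y=\Gamma_y+q\Pi_U$ then satisfies
$$\mathbb E\operatorname{tr}(G_y-K_2\mathrm{Id})_+\le2$$
for some $K_2\ge1+q$ depending only on $K_1$, $q$ and $\beta/\beta'$. The same bound holds for $\Sigma^{1/2}G_y\Sigma^{1/2}$, because $\operatorname{tr}(\cdot)_+$ is monotone.

**Step 4: the planted experiment.** Given $y$, and independently of everything else, draw independent vectors
$$f\sim\mathcal N(\mu_y,G_y),\qquad e\sim\mathcal N(0,\mathrm{Id}+q\Pi_U),$$
and put $O=f+e$. Then $s+\Sigma^{1/2}O$ is an observation of the signal $S=s+\Sigma^{1/2}f$ with noise covariance
$$\Sigma'=\Sigma^{1/2}(\mathrm{Id}+q\Pi_U)\Sigma^{1/2}.$$
This covariance is a function of $w$ and satisfies (An$_{\kappa(1+q)}$). The term $q\Pi_U$ enters both the signal and the noise, so it cancels from the comparison between models:
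$$\overline R_m:=\mathbb E[R_m(S,\Sigma')\mid y]=R_m[\mu_y,\Gamma_y]+\mathbb E\big[|\Sigma^{1/2}f|^2\mid y\big].\tag{18}$$
By (13) and the bound on $\dim U$, we have $\mathbb E|f|^2\le cq\,\mathcal I/\tau^2$.

Consider the admissible label $y'=(w,O)$. We show that it is nearly as useful as $y$, and that it carries less information.

*Its value.* Let $m'$ minimize $\mathbb E[R_m(S,\Sigma')\mid y']$. Given $w$, this Bayes rule is at least as good as the competitor. So (4) gives
$$\mathbb ER_{m'}(S,\Sigma')\le(1+\varepsilon)\,\mathbb E\big[\min_m\overline R_m\big]+(1+q)T.$$
Apply Lemma 8 conditionally on $y$, with a small enough accuracy, and use (18). We get
$$\widetilde J(y')\le\mathbb ER_{m'}[\widetilde\theta]=\mathbb ER_{m'}[\mu_y,\Gamma_y]\le\widetilde J(y)+\eta'\Lambda+KT.\tag{19}$$
The equality holds because $m'$ is independent of $z$ given $y$.

*Its information.* We have $\mathcal I_{y'}\le I(O;y\mid w)$. Use (F1), taking for $Q_w$ the product of the $U^\perp$-marginal of $\mathcal N_{\mathbb E[\theta^+\mid w]}$ and of $\mathcal N(0,(1+2q)\mathrm{Id}_U)$. Given $y$, the law of $O$ is $\mathcal N(\mu_y,\mathrm{Id}+\Gamma_y+2q\Pi_U)$. The chain rule splits the divergence into two parts.

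- The $U^\perp$-marginal of $O$ is that of $\mathcal N_{\mathbb E[\theta^+\mid y]}$. By (15), it contributes at most $\rho\,\mathcal I_y+1$.
- By (F4), the conditional law on $U$ contributes at most $\mathbb E\mathcal K(\mu_y,\Gamma_y)/(1+2q)$. By (F3), this is at most $\mathbb E\mathcal K(\widetilde\theta)/q$.

Since $\widetilde\Gamma\succeq-a\,\mathrm{Id}$, the term $\operatorname{tr}\psi(\widetilde\Gamma)$ is bounded by the trace norm of $\widetilde\Gamma$, up to a factor depending on $a$. So (13) gives $\mathbb E\mathcal K(\widetilde\theta)\le K_{a,\tau}\mathcal I$, where $K_{a,\tau}$ depends only on $(a,\tau)$. Hence
$$\mathcal I_{y'}\le\rho\,\mathcal I_y+1+K_{a,\tau}\mathcal I/q.\tag{20}$$

Now compare $y$ with $y'$ in (16). By (19), (20) and $\mathbb E|\mu_y|^2\le2\mathcal I$,
$$\beta(1-\rho)\,\mathcal I_y\le\big(2\beta'+\beta K_{a,\tau}/q+\eta'\big)\Lambda+KT.$$
For any prescribed $\eta''>0$, we can therefore choose $q$, $\beta'$ and $\eta'$ so that
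$$\mathcal I_y\le\eta''\Lambda+KT.\tag{21}$$
Together with (14), this is the required bound on $I(y;\xi)$.

**Step 5: back to the true state.** Let $m$ minimize $R_m[\mu_y,\Gamma_y]$. Apply (7) to the state $(\mu,P-N)$, and use $2\langle B_m,N_\perp\rangle\le v_m/4+4\|N\|_{\rm HS}^2$. This gives $R_m[\widetilde\theta]\ge R_m/4-30\mathcal K(\theta)$. Since $\widetilde J(y)\le2R^\star$, it follows that $\mathbb Ev_m\le c\Lambda$.

Next,
$$J(y)\le\mathbb ER_m[\theta]\le\widetilde J(y)+\tau\,\mathbb Ev_m+2\,\mathbb E\langle B_m,N_\perp\rangle.$$
The model $m$ is a function of $y$, and $\mathbb E[N\mid w]\preceq\tau\,\mathrm{Id}$ on $U^\perp$. By the Cauchy–Schwarz inequality and (15),
$$\mathbb E\langle B_m,N_\perp\rangle\le\tau\,\mathbb Ev_m+\sqrt{\mathbb Ev_m\,(\mathcal I_y+1)/\alpha}.$$
With (17) and (21), we obtain $J(y)\le J(z)+\eta\Lambda+KT$ once $\tau$, $\beta$ and $\eta''$ are small enough. ∎

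### B.5. Technical lemmas

**Proof of Lemma 8.** Assume first that $G\preceq K_2\mathrm{Id}$. In this proof, $R_m$ and $R^\star$ are evaluated at $(s',\Sigma')$. Put
$$\ell_m(g)=-2\langle\Pi_m^\perp s',g\rangle,\qquad X_m(g)=|\Pi_mg|^2-\operatorname{tr}(\Pi_mG).$$
For a process $(A_m)$, let $\Phi(A)=\mathbb E[\max_m(A_m-R_m)]$. The map $\Phi$ is convex, and $\Phi(0)=-R^\star$.

Let $\lambda\ge1$, and let $g'$ be an independent copy of $g$. Run the competitor on the signal $s'+\lambda g$ with noise $\lambda g'+\zeta'$, where $\zeta'\sim\mathcal N(0,\Sigma')$ is independent. Integrating $\zeta'$ inside the minimum gives
$$\mathbb E\big[\min_mL_m\big]\le\lambda^2\operatorname{tr}G-\Phi_1,\qquad\Phi_1=\Phi\big(\lambda\ell(g)+\lambda^2X(g)-\lambda^2X(g')\big)\ge-R^\star.$$
The competitor sees $(g,g')$ only through $g''=(g+g')/\sqrt2$, which has the law of $g$. We have $\mathbb E[\ell(g)\mid g'']=\ell(g'')/\sqrt2$ and $\mathbb E[X(g)\mid g'']=X(g'')/2$. So the expected risk of the model it selects is at least
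$$\lambda^2\operatorname{tr}G-\Phi\big(\lambda\ell/\sqrt2+\lambda^2X/2\big).$$
By (1),
$$\Phi_1\le\Phi\big(\lambda\ell/\sqrt2+\lambda^2X/2\big)+e_0,\qquad e_0=\varepsilon(R^\star+\lambda^2\operatorname{tr}G)+(1+\lambda^2)K_2T.$$

Put $A^1=\lambda\ell+\lambda^2X$ and $A^2=-\lambda^2X$. Jensen's inequality gives $\Phi(A^i)\le\Phi_1$ for $i=1,2$. The process $\lambda\ell/\sqrt2+\lambda^2X/2$ is the convex combination of $A^1$, $A^2$ and $0$ with weights
$$\tfrac1{\sqrt2},\qquad\tfrac1{\sqrt2}-\tfrac12,\qquad\tfrac32-\sqrt2>\tfrac1{12}.$$
Convexity of $\Phi$ then gives $\Phi_1\le-R^\star+12e_0$.

Finally, $\ell+X=\lambda^{-1}A^1+(\lambda-1)\lambda^{-2}A^2$. For every random model $m$, it follows that
$$\mathbb E\overline R_m-\mathbb ER_m(s'+g,\Sigma')=\mathbb E[\ell_m+X_m]\le\frac2\lambda\big(\mathbb ER_m+12e_0\big).$$
Since $R^\star\le R_m\le\overline R_m$, taking $\lambda$ large and then $\varepsilon$ small proves the claim.

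In general, write $g=g_1+g_2$ with independent terms, where $g_2$ has covariance $G_2=(G-K_2\mathrm{Id})_+$. Removing $g_2$ decreases $\overline R_m$ by at most $\operatorname{tr}G_2$. Moreover,
$$R_m(s'+g_1,\Sigma')\le(1+\eta)R_m(s'+g,\Sigma')+(1+1/\eta)|g_2|^2.$$
Apply the first case to $g_1$ and adjust $\eta$. ∎

**Proof of Lemma 6.** Let $t=\Pi_m(s+\sqrt a\zeta)$. For $k\ge0$, let $Y_k=t+2^{-k}\zeta'_k$, where the $\zeta'_k\sim\mathcal N(0,\Sigma)$ are fresh and independent. Let $m_k$ be the output of the competitor on $Y_k$ at covariance $4^{-k}\Sigma$, and put $t_k=\Pi_{m_k}Y_k$. Since $t\in S_m$, (4) gives
$$\mathbb E|t_k-t|^2\le4^{-k}\Lambda_0,\qquad\mathbb Ev_{m_k}\le(1+\varepsilon)\mathbb Ev_m+T.$$

Let $z_k=(Y_j,m_j)_{j\le k}$. Apply (F1) to each $Y_j$, with a Gaussian reference law of covariance $4^{-j}\Sigma$ centered at $t_{j-1}$, where $t_{-1}=s$. The chain rule gives
$$I(z_k;\xi)\le\frac\kappa2\sum_{j=0}^k4^j\,\mathbb E|t-t_{j-1}|^2\le2\kappa(k+1)\Lambda_0.$$

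The increment $t_{j+1}-t_j$ is a function of $z_{j+1}$. By (6),
$$\big|\mathbb E\langle\zeta,t-t_k\rangle\big|\le\sum_{j\ge k}\sqrt{2I(z_{j+1};\xi)\,\mathbb E|t_{j+1}-t_j|^2}\le c\sqrt{\kappa(k+1)}\,2^{-k}\Lambda_0.$$
Also $\mathbb E|t_k-s|^2\le\mathbb E|t-s|^2+3\cdot2^{-k}\Lambda_0$. Using $t_k\in S_{m_k}$ in (9), we get
$$J(z_k)\le\mathbb E\widehat R_{m_k}^{(a)}\le\mathbb E\widehat R_m^{(a)}+\big(c\sqrt{\kappa(k+1)}\,2^{-k}+\varepsilon\big)\Lambda_0+2T.$$
Take $z=z_k$ with $k$ large enough. ∎

**Proof of Lemma 7.** We may assume that $\eta$ is small. Let $t=\eta^{-1/2}\Pi_mg_0$, where $g_0$ is a fresh standard Gaussian vector. For every $m'$, the triangle inequality gives $\sqrt{v_m}\le\sqrt{v_{m'}}+\|\Pi_m\Pi_{m'}^\perp\|_{\rm HS}$. Hence
$$v_m\le(1+\eta)\,\mathbb E[R_{m'}(t,\Sigma)\mid m].$$
Apply Lemma 8 conditionally on $m$, with accuracy $\eta^2/\kappa$, to the minimizer of $m'\mapsto R_{m'}(t,\Sigma)$. Since $\operatorname{tr}\Pi_m\le\kappa v_m$, we get
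$$\mathbb ER^\star(t,\Sigma)\ge(1-c\eta)\mathbb Ev_m-KT.$$

Let $\widehat t$ be the estimator produced by the competitor from $t+\eta\zeta'$, where $\zeta'\sim\mathcal N(0,\Sigma)$ is fresh. By (4) and (F1),
$$\mathbb E|\widehat t-t|^2\le\eta^2(2\mathbb Ev_m+T),\qquad I(\widehat t;\zeta_1,\dots,\zeta_{V-1})\le\kappa^2\eta^{-3}\,\mathbb Ev_m.$$
The function $\sqrt{R^\star(\cdot,\Sigma)}$ is 1-Lipschitz, so $\mathbb ER^\star(\widehat t,\Sigma)\ge(1-c\eta)\mathbb Ev_m-KT$ as well.

Define $F(x)=\min_{m'}\{|\Pi_{m'}^\perp\widehat t|^2+|\Pi_{m'}x|^2\}$. Its square root is 1-Lipschitz. Since $t\in S_m$,
$$|\Pi_m\zeta_l|^2\ge F(\zeta_l)-|\widehat t-t|^2.$$
By (F5), there are i.i.d. vectors $\zeta_l''\sim\mathcal N(0,\Sigma)$, independent of $\widehat t$, with $\mathbb E\sum_l|\zeta_l-\zeta_l''|^2\le K\mathbb Ev_m$. We have
$$F(\zeta_l)\ge(1-\eta)F(\zeta''_l)-|\zeta_l-\zeta_l''|^2/\eta,$$
and (5) gives $(1+\varepsilon)\mathbb EF(\zeta_l'')\ge\mathbb ER^\star(\widehat t,\Sigma)-T$. Averaging over $l$ yields
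$$\mathbb E\widehat v_m\ge\Big(1-c\eta-\frac K{V-1}\Big)\mathbb Ev_m-KT.$$
Adjust $\eta$ and choose $V_0$ accordingly. ∎

### B.6. Proof of Prop. 3

Note that $h^\star=\psi(1)$, and that $x\mapsto\psi(x-1)$ is the Cramér rate function of $\chi^2_D/D$.

**(a)** Let $A$ be symmetric with $\|A\|\le1$. Call an index $j$ *exceptional for $A$* if
$$\|\Pi_jA\Pi_j-p^{-1}\operatorname{tr}(A)\,\Pi_j\|>D^{-1/2}.$$
For fixed $A$ and $j$, this norm exceeds $D^{-1/2}/2$ with probability at most $2\cdot9^De^{-D^2/c}$. This follows from concentration on the sphere and a net of the unit sphere of $S_j$.

Take a $(D^{-1/2}/4)$-net of the matrices $A$, of size at most $(c\sqrt D)^{p^2}$. The probability that some $A$ has $p^2$ exceptional indices is at most
$$\big(c\sqrt D\,M\,9^De^{-D^2/c}\big)^{p^2}\longrightarrow0.$$

Work outside this event, and fix $(s,\Sigma)$. Let $\mathcal J$ consist of the null model and of the indices that are exceptional for $\Sigma$ or, if $s\ne0$, for $ss^\top/|s|^2$.

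For $j\notin\mathcal J$, we have $|\Pi_js|^2=o(1)|s|^2$, while $R^\star\le|s|^2$. So for any fixed $u>0$, uniformly in $(s,\Sigma)$,
$$L_j\ge(1-o(1))R^\star,\qquad\widehat R^{(a)}_j\ge(1-o(1))R^\star-\big(a(1+u)|\Pi_j\zeta|^2-(1+a)v_j\big)_+.$$
Moreover, $|\Pi_j\zeta|^2/v_j$ is stochastically smaller than $(1+o(1))\chi_D^2/D$. Choose $u$ with $2a(1+u)<1+a$. Since $h\le\psi(1)$, the Chernoff bound shows that the expected positive parts sum to $o(1)$.

For the models in $\mathcal J$, use (7) with the label equal to the minimizer when it lies in $\mathcal J$, and to a fixed symbol otherwise. Its information is at most $\ln(2p^2+2)$. Hence $\Delta(a,\eta,\kappa)=O(\ln D)$, and Thm. 1(ii) gives (a).

For the remaining claims, take $s=0$ and $\Sigma=\mathrm{Id}$. By Fubini's theorem, it suffices to work on events whose joint probability over the collection and the noise tends to one. A union bound gives $\min_j|\Pi_j\zeta|^2\ge x_0D$ on such an event, for some $x_0>0$. So a procedure fails as soon as it rejects the null model with probability bounded away from zero.

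Given $\zeta$, the variables $|\Pi_j\zeta|^2$ are i.i.d. with the law of $|\zeta|^2\chi_D^2/(\chi_D^2+\chi_{p-D}^2)$. Also $|\zeta|^2=p(1+O(1/D))$ with probability tending to one.

**(b)** If $h>\psi(1)$, then $\max_j|\Pi_j\zeta|^2\ge(2+u)D$ with probability tending to one, for some $u>0$. For $a$ close to one, $\mathbb E[\min_m\widehat R_m^{(a)}]$ is then below a negative constant times $D$, whereas $R^\star=0$. Apply Thm. 1(i).

**(c)** We have $\mathbb P(2D+\sqrt D\le\chi_D^2\le3D)\ge\exp(-h^\star D-c\sqrt D)$. Hence $\max_j|\Pi_j\zeta|^2>2D$ with probability tending to one. The maximizer $j$ is independent of $(\zeta_l)$. The median of a chi-square law is below its mean, so $\widehat v_j\le D$ with conditional probability at least $1/2$. The null model is then rejected.

**(d)** Realize $S_j$ as the range of a standard Gaussian $p\times D$ matrix $H_j$. Then $\max_j\|H_j^\top H_j/p-\mathrm{Id}\|\to0$ in probability. Consequently $|\Pi_jy|^2=(1+o(1))|H_j^\top y|^2/p$, uniformly in $j$ and $y$.

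The Gram matrix of $\zeta,\zeta_1,\dots,\zeta_{V-1}$, divided by $p$, tends to the identity. Fix $x\in(1/2,1)$. Given these vectors, the events
$$\Big\{|H_j^\top\zeta|^2\ge2(1+2\delta)xDp,\quad\sum_l|H_j^\top\zeta_l|^2\le(V-1)xDp\Big\}$$
are independent in $j$. By Cramér's theorem, each has probability $e^{-D(r+o(1))}$, where
$$r=\psi\big(2(1+2\delta)x-1\big)+(V-1)\psi(x-1).$$
Since $\psi'(1)>0=\psi'(0)$, we have $r<h^\star$ for $x$ close to one and then $\delta$ small. For $h\in(r,h^\star)$, one of these events occurs with probability tending to one, and the null model is then rejected. ∎
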